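\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\kk}{\mathbf k}
\newcommand{\FF}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
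\newcommand{\cR}{\mathcal R}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\newcommand{\pMX}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title[Anticyclotomic $L$-values modulo $\ell$]{Algebraic relations among anticyclotomic $L$-values modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vatsal, and Chida and Hsieh, proved that the central $L$-values of a newform twisted by anticyclotomic characters $\nu$ of $p$-power order are almost always non-zero modulo a prime $\lambda\nmid p$. We show that, modulo $\lambda$, these values satisfy any given algebraic relation with $\nu$ only finitely often. We also show that two values of large conductor can be congruent only if the underlying systems of Hecke eigenvalues are congruent. In particular, for odd $p$ the values are eventually pairwise distinct, apart from the symmetry $\nu\mapsto\nu^{-1}$. Beyond the sign of the functional equation and the absence of complex multiplication, nothing is assumed about the level, the prime $\lambda$ or the residual representation. The results hold for Hilbert modular forms at a prime of degree one.
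\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper strengthens the theorems of Vatsal \cite{Vat} and of Chida and Hsieh \cite{CH} on the non-vanishing modulo $\ell$ of central $L$-values in anticyclotomic towers. Let $K$ be an imaginary quadratic field. Let $f$ be a newform of even weight $k$ on $\Gamma_0(N)$, with $N=p^{n_p}N^+N^-$, where $n_p\le1$, $N^+$ is a product of split primes and $N^-$ is a square-free product of an odd number of inert primes. Let $\lambda$ be a prime of $\Qbar$ above $\ell$, and suppose that $\ell\nmid pND_K$, that $\ell>k-2$ and that $\bar\rho_{f,\lambda}$ is absolutely irreducible. Then \cite[Theorem 5.9]{CH} asserts that
\[
L(f/K,\nu,k/2)/\Omega_{f,N^-}\not\equiv0\pmod\lambda
\]
for all but finitely many finite order characters $\nu$ of the anticyclotomic $\Zp$-extension of $K$. Thus the values eventually avoid one residue class. We shall see that they eventually avoid every residue class, every algebraic function of $\nu$, and one another.

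We work in the following generality. Let $K/F$ be a CM quadratic extension of a totally real field, with quadratic character $\eta$, and let $\p$ be a prime of $F$ with $F_\p=\Qp$. For $F=\Q$ this is any prime. Let $\Gamma\simeq\Zp$ be the Galois group of the $\Zp$-extension of $K$ inside the ring class field of conductor $\p^\infty$. The letter $\nu$ always denotes a finite order character of $\Gamma$, and ``almost all'' means all but finitely many. Let $\pi$ be a cuspidal automorphic representation of $\PGL_2(\A_F)$ and let $\chi$ be a Hecke character of $K$ trivial on $\A_F^\times$. We call $(\pi,\chi)$ a \emph{definite pair} if
\begin{itemize}
\item at each real place $v$, $\pi_v$ is a discrete series of weight $k_v$, and $\chi_v(x)=(x/\bar x)^{m_v}$ with $|m_v|<k_v/2$;
\item the root number of $\pi_K\otimes\chi\nu$ is $+1$ for almost all $\nu$;
\item $\pi\not\simeq\pi\otimes\eta$.
\end{itemize}
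In \S\ref{SS:tower} we attach to $\nu$ an explicit sign $\sgn(\nu)$, which is always $+1$ if $\p$ splits in $K$.

Fix an arbitrary prime $\lambda$ of $\Qbar$ of residue characteristic $\ell\ne p$, with residue field $\kk=\overline{\FF}_\ell$. For an integer $D\ge1$, call an element of $\kk$ \emph{$D$-short} if it is a sum of at most $D$ roots of unity whose orders divide $Dp^m$ for some $m$. Let $\cR_D\subset\kk$ be the set of roots of the non-zero polynomials of degree at most $D$ with $D$-short coefficients.

\begin{thmA}\label{T:A}
Let $(\pi,\chi)$ be a definite pair. There are $\Omega_+,\Omega_-\in\C^\times$ such that $L(\frac12,\pi_K\otimes\chi\nu)/\Omega_{\sgn(\nu)}$ is algebraic and $\lambda$-integral for almost all $\nu$, and such that its reduction $\cL(\nu)\in\kk$ has the following property. For every $D\geq 1$,
\[
\cL(\nu)\notin\cR_D\quad\text{for almost all }\nu .
\]
\end{thmA}

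\begin{remark}
(1) Let $\gamma_0$ be a topological generator of $\Gamma$. The theorem implies that for every non-zero $H\in\kk[Z,X]$,
\[
H(\nu(\gamma_0),\cL(\nu))\ne0\quad\text{for almost all }\nu .
\]
Equivalently, any infinite set of the points $(\nu(\gamma_0),\cL(\nu))$ is Zariski dense in the plane. Non-vanishing modulo $\lambda$ is the case $H=X$.

(2) The periods $\Omega_\pm$ are defined in \S\ref{SS:normal} by means of $\lambda$-primitive test vectors. The statement is unchanged if they are multiplied by algebraic $\lambda$-adic units. Under the hypotheses of \cite[Theorem 5.9]{CH}, that theorem and the case $H=X$ show that we may take $\Omega_+=\Omega_-=\Omega_{f,N^-}$. We do not compare $\Omega_\pm$ with canonical periods in general.

(3) The condition $\pi\not\simeq\pi\otimes\eta$ serves only to show that the form \eqref{E:eps} is non-zero. If $\pi$ has complex multiplication by $K$, the theorem holds for the characters of a given sign unless almost all of the corresponding $L$-values are zero.
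\end{remark}

One expects congruent forms to have congruent $L$-values. Our second theorem goes in the opposite direction. Let $a_v(\pi)$ be the eigenvalue of the double coset operator $T_v$ of $\diag(\varpi_v,1)$ on the spherical vector of $\pi_v$. For $F=\Q$ and $v=q$, this is $q^{1-k/2}$ times the $q$-th Fourier coefficient. We say that $(\pi,\chi)$ and $(\pi',\chi')$ are \emph{congruent} if
\[
a_v(\pi)\chi(w)\equiv a_v(\pi')\chi'(w)\pmod\lambda
\]
for almost all primes $v$ split in $K$ and both primes $w\mid v$. By the Chebotarev density theorem, this means that the two associated residual representations of $\mathrm{Gal}(\Qbar/K)$ have the same trace.

\begin{thmA}\label{T:B}
Let $(\pi,\chi)$ and $(\pi',\chi')$ be definite pairs, with normalized values $\cL$ and $\cL'$, and let $C\in\kk^\times$. If $\nu$ and $\nu'$ have sufficiently large conductors and
\[
\cL(\nu)=C\cdot\cL'(\nu'),
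\]
then, for one choice of sign, $(\pi,\chi\nu)$ is congruent to $(\pi',(\chi'\nu')^{\pm1})$ and $(\chi\nu)^2\equiv(\chi'\nu')^{\pm2}\pmod\lambda$.
\end{thmA}

\begin{cor*}
Let $p$ be odd and let $(\pi,1)$ be a definite pair. For $\nu,\nu'$ outside a finite set, $\cL(\nu)=\cL(\nu')$ implies $\nu'=\nu^{\pm1}$. The same holds for the complex numbers $L(\frac12,\pi_K\otimes\nu)$. Moreover, there is a finite field $\FF$ such that $\FF(\cL(\nu))=\FF(\nu)$ for almost all $\nu$.
\end{cor*}

For several forms at once we prove the following.

\begin{thmA}\label{T:C}
Let $(\pi_i,\chi_i)$, $0\le i\le r$, be definite pairs with normalized values $\cL_i$.
\begin{enumerate}
\item Suppose that the pairs are pairwise incongruent, and let $D\ge1$. For almost all $\nu$ we have
\[
A_0\sqrt{\cL_0(\nu)}+\dots+A_r\sqrt{\cL_r(\nu)}\notin\cR_D
\]
for all choices of the square roots and all $D$-short $A_0,\dots,A_r$ which are not all zero.
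\item Let the pairs be arbitrary. For $(\alpha_1,\dots,\alpha_r)\in(\Zp^\times)^r$ outside a set of Haar measure zero, every non-zero $H\in\kk[Z,X_0,\dots,X_r]$ satisfies
\[
H\big(\nu(\gamma_0),\cL_0(\nu),\cL_1(\nu^{\alpha_1}),\dots,\cL_r(\nu^{\alpha_r})\big)\ne0\quad\text{for almost all }\nu .
\]
\end{enumerate}
\end{thmA}

\begin{remark}
One would like to have (2) with all $\alpha_i=1$ when the residual representations are sufficiently independent. We have not been able to prove this, and (1) is our best result in that direction. None of our bounds for the exceptional characters is effective.
\end{remark}

The theorem of Chida and Hsieh was extended to Hilbert modular forms by Hung \cite{Hung}, and forms with complex multiplication were treated in \cite{BHKO,BHTY}. These works determine the valuation of the $L$-values but do not study their residues. In characteristic zero and for cyclotomic twists, the determination of a form by its twisted $L$-values and the generation of Hecke fields by them go back to Luo and Ramakrishnan \cite{LR}; see also \cite{BBMM}. The analytic methods used there do not apply modulo $\lambda$. For $\ell=p$, independence and transcendence questions for Kubota--Leopoldt series were considered in \cite{AR,Sun}.

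As in \cite{Vat,CH}, we write $\cL(\nu)$, up to simple factors, as the square of a sum $P(\nu)$ over Gross points, and we shorten this sum by Sinnott's trace argument \cite{Sin}. To treat a non-linear relation we use Ore's lemma, in the way familiar from the theory of automatic sequences \cite{CKMR}. It turns a polynomial equation for $P(\nu)$ into a linear equation among the Frobenius conjugates $P(\nu)^{Q^j}=P(\nu^{Q^j})$. Taking traces gives a linear relation among the values of a modular form along several arcs of Gross points. These arcs are traversed at different speeds, and their relative positions vary with $\nu$ in an unknown way. The equidistribution theorem of Cornut and Vatsal \cite{CV} concerns fixed translates of a single arc and does not cover this situation. We prove the required extension in Proposition \ref{P:arcs}, by Ratner's theorem and a $p$-adic form of the linearization method of Dani and Margulis \cite{DM}. The only obstruction to independence is that two arcs may differ by a Hecke correspondence. We deal with it by a version of Ihara's lemma at several primes.

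After the preliminaries of \S\ref{S:not}, we discuss modular forms modulo $\ell$ and Ihara's lemma in \S\ref{S:forms}. The special value formula, for arbitrary level, is derived in \S\ref{S:value}. The distribution result occupies \S\ref{S:dist}. Theorems \ref{T:A} and \ref{T:C}(1) are proved in \S\ref{S:rel}, and the remaining statements in \S\ref{S:cong}.

\section{Notation and definitions}\label{S:not}

\subsection{}
We fix embeddings of $\Qbar$ into $\C$ and into $\overline{\Q}_\ell$, the second inducing $\lambda$. Roots of unity of $p$-power order are identified with their images in $\kk$. Fix a character $\psi:\Qp\to\mu_{p^\infty}$ with kernel $\Zp$. For a sequence $x_n\in\Qp$, we write $x_n=O(p^n)$ if $p^{-n}x_n$ is bounded. Matrices over $\Qp$ carry the maximum norm.

\subsection{The anticyclotomic tower}\label{SS:tower}
Let $T$ be the torus $K^\times/F^\times$ over $F$, and let $\wh T$ be its group of finite adelic points. For each finite split place $v\ne\p$, write $K_v=F_v\times F_v$ and let $d_v$ be the class of $(\varpi_v,1)$. Then
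\[
\wh T=T(F_\p)\times T_c\times\cA ,
\]
where $T_c$ is the maximal compact subgroup of the prime-to-$\p$ part and $\cA$ is the free abelian group on the $d_v$. The group $\cG=T(F)\backslash\wh T/T_c$ is compact. The map $\cA\to\cG$ is injective, because an element of $T(F)$ which is trivial at $\p$ is trivial.

Choose a non-zero $\xi\in\cO_K$ with $\bar\xi=-\xi$, and put
\[
e(t)=\exp(t\xi)\in K_\p^\times\qquad(t\in p^c\Zp).
\]
For large $c$, the map $e$ identifies $p^c\Zp$ with an open subgroup of $T(F_\p)$ and of $\cG$. Hence the torsion subgroup $\Delta$ of $\cG$ is finite, and class field theory identifies $\cG/\Delta$ with $\Gamma$. Fix a splitting $\cG=\Delta\times\Gamma$, and fix $c\ge10$ so large that $e(p^c\Zp)\subset\Gamma$. Put $\Gamma_n=e(p^n\Zp)$. Let $\log:\cG\to\Qp$ be the homomorphism with $\log e(t)=t$.

We say that $\nu$ has \emph{level} $n$ if its kernel in $\Gamma$ is $\Gamma_n$. We only consider $n\ge c+3$. There is then a unit $z=z(\nu)\in\Zp^\times$, determined modulo $p^{n-c}$, with
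\[
\nu(e(p^ny))=\psi(-zy)\qquad(y\in p^{c-n}\Zp).
\]
As $\eta_\p$ is trivial on $1+p^3\Zp$, we may define $\sgn(\nu)=\eta_\p(p^nz)$.

\subsection{Traces}\label{SS:trace}
The letter $\FF$ denotes a finite subfield of $\kk$ containing $\mu_{p^3}$. It will be chosen sufficiently large in each argument. Put $Q=\#\FF$ and $\FF_\infty=\FF(\mu_{p^\infty})$, and define $s\ge3$ by $\mu_{p^\infty}\cap\FF=\mu_{p^s}$. Thus $Q\equiv1\pmod{p^s}$.

The minimal polynomial over $\FF$ of any $\zeta\in\mu_{p^\infty}$ has the form $X^{p^i}-\zeta^{p^i}$. Since $\ell\ne p$, the trace divided by the degree gives an $\FF$-linear map $\tr:\FF_\infty\to\FF$, and
\begin{equation}\label{E:tr}
\tr(\zeta)=\zeta\quad(\zeta\in\mu_{p^s}),\qquad \tr(\zeta)=0\quad(\zeta\in\mu_{p^\infty}\smallsetminus\mu_{p^s}).
\end{equation}
It follows that any set of representatives of $\mu_{p^\infty}/\mu_{p^s}$ is an $\FF$-basis of $\FF_\infty$. If $\nu$ has order at least $p^s$, then $\mu_{p^\infty}\cap\FF(\nu)=\nu(\Gamma)$.

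\section{Gross points and modular forms modulo $\ell$}\label{S:forms}

\subsection{Quaternion algebras}
We consider totally definite quaternion algebras $B$ over $F$ which contain $K$ and are split at $\p$. In each isomorphism class we fix one algebra, one embedding $K\subset B$, and an element $J\in B^\times$ with $Jx=\bar xJ$ for $x\in K$. We identify $B_\p$ with $M_2(\Qp)$ so that $\xi$ is the first of the following matrices:
\[
\xi=\pMX01{\xi^2}0,\qquad d=\pMX p001,\qquad u(y)=\pMX1y01 .
\]
Then, uniformly for $y$ in a bounded set,
\begin{equation}\label{E:lim}
d^{-n}e(p^ny)d^n=\exp\pMX0y{p^{2n}\xi^2y}0\longrightarrow u(y)\qquad(n\to\infty).
\end{equation}
Fix a maximal order of $B$ containing $\cO_K$. At a finite split place $v\ne\p$, we identify its completion with $M_2(\cO_v)$ so that $K_v$ is the diagonal algebra.

Let $G=B^\times/F^\times$, let $\wh G$ be its group of finite adelic points, and let $\wh G^1\subset\wh G$ be the image of the elements of reduced norm one. The group $G(F)$ is discrete and cocompact in $\wh G$. The quotient $\wh G/\wh G^1$ is abelian of exponent two, and we call the cosets of $\wh G^1$ \emph{components}. If $B$ is split at a finite place $v$ and $U\subset\wh G$ is an open subgroup, strong approximation gives
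\begin{equation}\label{E:SA}
g\wh G^1\subset G(F)\,g\,\SL_2(F_v)\,U\qquad(g\in\wh G).
\end{equation}
We also write $\eta$ for the composite of $\eta$ with the reduced norm. The reduced norms from $B^\times$ are the totally positive elements of $F$. Therefore class field theory gives
\begin{equation}\label{E:half}
X_n:=\{g\in\wh G:\eta(g)=\eta_\p(p)^n\}=G(F)\,\wh T\,\wh G^1d^n .
\end{equation}
The \emph{Gross points} of level $n$ are the points $ad^n\in X_n$ with $a\in\wh T$.

\subsection{Modular forms modulo $\ell$}
Let $\cM$ be the space of locally constant functions $G(F)\backslash\wh G\to\kk$, and let $\varrho$ denote right translation. Let $\chi:T(F)\backslash\wh T\to\kk^\times$ be a locally constant character. Suppose that $\phi\in\cM$ satisfies $\varrho(h)\phi=\chi(h)^{-1}\phi$ for $h\in T_c$. Then
\[
\phi[n](a):=\chi(a)\phi(ad^n)
\]
is a function of $a\in\cG$. Let $h\in\cA$, and let $y$ range over a bounded subset of $\Qp$. By \eqref{E:lim}, for large $n$ we have
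\begin{equation}\label{E:shift}
\phi[n]\big(a\,h\,e(p^ny)\big)=\chi(h)\cdot\big(\varrho(hu(y))\phi\big)[n](a)\qquad(a\in\cG).
\end{equation}

For $z\in\Zp^\times$, let $\cM_z$ be the space of $\FF$-valued $\phi\in\cM$ with
\[
\varrho(u(y))\phi=\psi(zy)\phi\qquad(y\in p^{-s}\Zp).
\]
By \S\ref{SS:trace}, the map $[y]\mapsto\psi(zy)$ identifies $\FF_\infty$ with the quotient of the group algebra $\FF[\Qp/\Zp]$ by the relations $[y]=\psi(zy)$ for $y\in p^{-s}\Zp$. Hence $\cM_z$ is a vector space over $\FF_\infty$ by the rule
\[
\psi(zy)*\phi:=\varrho(u(y))\phi\qquad(y\in\Qp).
\]
This structure extends the pointwise action of $\FF$. It commutes with translations away from $\p$ and with restriction to a component.

Part (2) of the next lemma is a several-prime form of \cite[Lemma 5.5]{CH}.

\begin{lm}\label{L:Ihara}
Let $\phi\in\cM_z$.
\begin{enumerate}
\item If $\phi$ is constant on a component, it vanishes there.
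\item If $\phi\ne0$, the translates $\varrho(h)\phi$, $h\in\cA$, are linearly independent over $\FF_\infty$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (1) holds because $u(p^{-1})\in\wh G^1$ and $\psi(z/p)\ne1$.

For (2), let $A\in\FF_\infty[\cA]$ be non-zero. We show that $A\phi\ne0$ for all $\phi\ne0$, by induction on the number of $d_v$ that occur in $A$. If none occurs, this is clear. Otherwise choose one. After multiplying by a power of $d_v$, we have $A=\sum_{m\le0}A_md_v^m$, where $A_0\ne0$ and $d_v$ occurs in no $A_m$.

Let $N_j\subset\GL_2(F_v)$ be the group of upper unipotent matrices with entry in $\varpi_v^j\cO_v$. The function $\phi$ is fixed by $N_j$ for large $j$, and by some non-trivial lower unipotent matrix. If it were fixed by all $N_j$, it would be fixed by $\SL_2(F_v)$, and it would vanish by \eqref{E:SA} and (1). So $\phi$ is fixed by $N_j$ but not by $N_{j-1}$ for some $j$. Choose $x\in N_{j-1}$ with $\phi'=\varrho(x)\phi-\phi\ne0$. For $m<0$, the function $\varrho(d_v^m)\phi$ is fixed by $N_{j+m}\supset N_{j-1}$. Hence $(\varrho(x)-1)A\phi=A_0\phi'$, which is non-zero by induction.
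\end{proof}

\section{Special value formula}\label{S:value}

\subsection{The test vector}
Let $(\pi,\chi)$ be a definite pair. Every $\nu$ is unramified at the split places $v\neq\p$, and trivial on $K_v^\times$ at the other places $v\ne\p$. Let $\Sigma$ be the set of places $v\ne\p$ with $\Hom_{K_v^\times}(\pi_v\otimes\chi_v,\C)=0$. We use the following consequences of the theorem of Tunnell and Saito \cite{Tun,Sai}; see also \cite[Theorem 1.3]{YZZ}. The set $\Sigma$ is finite, contains all real places and contains no split place. For $\nu$ of large level, the root number of $\pi_K\otimes\chi\nu$ is $(-1)^{\#\Sigma}$. So $\#\Sigma$ is even, and there is a quaternion algebra $B$ ramified exactly at $\Sigma$. The representation $\pi$ has a Jacquet--Langlands transfer $\pi^B$ to $G(\A_F)$. At each non-split place $v\ne\p$, the $\chi_v^{-1}$-eigenspace of $T(F_v)$ in $\pi_v^B$ is a line.

Define $\varphi=\otimes_v\varphi_v\in\pi^B$ as follows.
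\begin{itemize}
\item If $v\ne\p$ is non-split (possibly real), $\varphi_v$ spans the line just mentioned.
\item If $v\ne\p$ is split, write $\chi_v(x_1,x_2)=\chi_w(x_1/x_2)$. Then $\varphi_v$ is the new vector of $\pi_v\otimes\chi_w$, regarded as a vector in the space of $\pi_v$.
\item In the Kirillov model of $\pi_\p$ with respect to $\psi$, the vector $\varphi_\p$ is the characteristic function $\mathbf 1_{\Zp^\times}$.
\end{itemize}
Then $T_c$ acts on $\varphi$ by $\chi^{-1}$. The vector $\varphi$ is fixed by $u(\Zp)$ and by $\diag(\Zp^\times,1)$, and its average over $u(p^{-1}\Zp)$ is zero. For $\nu$ of large level $n$, we may therefore put
\[
S(\varphi,\nu)=\sum_{a\in\cG/\Gamma_n}\chi\nu(a)\varphi(ad^n).
\]

\subsection{Waldspurger's formula}
The following computation is modelled on \cite[\S3]{CH}. We only need the dependence on $\nu$, and this allows us to treat every level.

\begin{prop}\label{P:Wald}
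There are $C_0\in\C^\times$ and $\sigma_0\in\cG$ such that, for all $\nu$ of large level $n$,
\[
S(\varphi,\nu)^2=C_0\,p^n\,\nu(\sigma_0)\,L(\tfrac12,\pi_K\otimes\chi\nu).
\]
\end{prop}

\begin{proof}
Fix Haar measures and invariant bilinear pairings $\langle\,,\rangle_v$ on the $\pi^B_v$. Let $\varphi_1,\varphi_2\in\pi^B$ be pure tensors and let $\omega$ be a character of $T(F)\backslash T(\A_F)$. Waldspurger's formula (\cite[Proposition 7]{Wal}, \cite[Theorem 1.4]{YZZ}) states that, up to a fixed non-zero constant,
\[
\int\varphi_1\omega\cdot\int\varphi_2\omega^{-1}
=L(\tfrac12,\pi_K\otimes\omega)\prod_v\frac{c_v\,I_v}{L(\frac12,\pi_{K,v}\otimes\omega_v)},\qquad
I_v=\int_{T(F_v)}\langle\varrho(t)\varphi_{1,v},\varphi_{2,v}\rangle_v\,\omega_v(t)\,dt .
\]
The integrals on the left are over $T(F)\backslash T(\A_F)$, and the $c_v$ are non-zero constants. Outside a fixed finite set of places, the factor at $v$ is $1$ whenever $\omega_v$ and the vectors are unramified.

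Take $\omega=\chi\nu$, $\varphi_1=\varrho(d^n)\varphi$ and $\varphi_2=\varrho(J)\varphi_1$. Since $J\in G(F)$ and $tJ=J\bar t$, the two integrals on the left are equal. Each is a constant multiple of $p^{-n}S(\varphi,\nu)$. It remains to compute the local factors.

Let $v\ne\p$ be non-split. Then $I_v$ is a constant multiple of $\langle\varphi_v,\varrho(J)\varphi_v\rangle_v$, and the factor does not depend on $\nu$. It is non-zero, because $\varrho(J)\varphi_v$ spans the $\chi_v$-eigenspace, which is dual to the $\chi_v^{-1}$-eigenspace.

Let $v\ne\p$ be split, and write $\omega_v(x_1,x_2)=\omega_w(x_1/x_2)$. In the Kirillov model the pairing is $\int W_1(x)W_2(-x)\,d^\times x$. Hence $I_v$ is $\chi_w(-1)$ times the product of the zeta integrals at $\frac12$ of $(\varphi_v,\omega_w)$ and $(\varrho(J)\varphi_v,\omega_w^{-1})$. For an unramified additive character, the first of these is a constant multiple of $L(\frac12,\pi_v\otimes\omega_w)$. The matrix $J$ is antidiagonal. So the local functional equation \cite[Theorem 2.18]{JL} shows that the factor at $v$ is a non-zero constant times $\omega_v(t_v)\,\epsilon(\frac12,\pi_v\otimes\omega_w)$, for a fixed $t_v\in K_v^\times$. As $\nu_v$ is unramified, this is a non-zero constant times the value of $\nu$ at a fixed element of $K_v^\times$.

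Finally let $v=\p$. The local $L$-factor is $1$ for large $n$. The matrix $\diag(-1,1)$ anticommutes with $\xi$, commutes with $d$ and fixes $\varphi_\p$. Hence $J=t_\p\diag(-1,1)$ with $t_\p\in K_\p^\times$, and
\[
I_\p=\omega_\p(t_\p)\int_{T(F_\p)}\langle\varrho(d^{-n}td^n)\varphi_\p,\varphi_\p\rangle_\p\,\omega_\p(t)\,dt .
\]
Choose $m\ge1$ such that $\varphi_\p$ is fixed by the principal congruence subgroup of level $p^m$. Write $t=x+y\xi$ with $\max(|x|,|y|)=1$, and put $Y=p^{-n}y$. If $|Y|>p^m$, we use the factorization
\[
d^{-n}td^n=\pMX10{x/Y}1\pMX Y00{-\det(t)/Y}\pMX{x/Y}110 .
\]
The first factor fixes $\varphi_\p$. The product of the other two sends $\varphi_\p$ to a vector fixed by $u(p^{-1}\Zp)$, because $|Y^2/\det t|>p^m$. Such a vector pairs to zero with $\varphi_\p$. For large $n$, the integrand is thus supported on $e(p^{n-m}\Zp)$. By \eqref{E:lim}, the integral is a non-zero constant times
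\[
p^{-n}\int_{p^{-m}\Zp}\int_{\Zp^\times}\psi\big((x-z(\nu))y\big)\,dx\,dy=p^{-n}.
\]
Multiplying the local factors gives the proposition.
\end{proof}

\subsection{$\lambda$-adic normalization}\label{SS:normal}
For $z\in\Zp^\times$ and $s\ge3$, consider the operator
\[
\Pi_{s,z}=p^{-s}\sum_{y\in p^{-s}\Zp/\Zp}\psi(-zy)\varrho(u(y))
\]
on $u(\Zp)$-invariant vectors. It multiplies Kirillov functions by $\mathbf 1_{z+p^s\Zp}$. Let $\varphi^\eta$ be obtained from $\varphi$ by replacing $\mathbf 1_{\Zp^\times}$ with $\eta_\p\mathbf 1_{\Zp^\times}$. For $\varepsilon=\pm1$, put
\begin{equation}\label{E:eps}
\varphi^\varepsilon=\tfrac12(\varphi+\varepsilon\,\eta\cdot\varphi^\eta).
\end{equation}
This form is non-zero, since its two terms lie in the distinct representations $\pi^B$ and $\pi^B\otimes\eta$. It is fixed by $\diag(\Zp^\times,1)$, and
\begin{equation}\label{E:supp}
\Pi_{s,z}\varphi^\varepsilon=\tfrac12\big(1+\varepsilon\eta_\p(z)\eta\big)\cdot\Pi_{s,z}\varphi .
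\end{equation}
(The need to separate the two halves $\eta=\pm1$ was observed for CM forms in \cite{BHKO}.) By \eqref{E:lim}, applying $\Pi_{3,z(\nu)}$ to $\varphi$ or to $\varphi^\varepsilon$ does not change $S(\,\cdot\,,\nu)$ when $n$ is large. Hence \eqref{E:supp} gives $S(\varphi,\nu)=S(\varphi^\varepsilon,\nu)$ for $\varepsilon=\sgn(\nu)$.

The representation $V=\pi^B_\infty$ is an irreducible algebraic representation of $\mathrm{Res}_{F/\Q}G$, defined over a number field. We can write
\[
\varphi^\varepsilon(g)=\langle g_\infty\mathbf v,\mathbf f(g_f)\rangle ,
\]
where $\mathbf v\in V(\Qbar)$ is an eigenvector of $T$, and $\mathbf f:\wh G\to V$ is a smooth function with $\mathbf f(\delta g)=\delta\mathbf f(g)$ for $\delta\in G(F)$. The line $\C\varphi$ is cut out by linear conditions with algebraic coefficients, and $\varphi^\eta$ is a $\Qbar$-linear combination of translates of $\varphi$. So we may scale $\varphi$ to make the values of $\mathbf f$ rational over a number field. Define the $\ell$-adic avatar
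\[
\wh\varphi^\varepsilon(g)=\langle g_\ell\mathbf v,\mathbf f(g)\rangle\qquad(g\in\wh G).
\]
It is a continuous function on the compact space $G(F)\backslash\wh G$, with values in a finite extension of $\Q_\ell$. It is non-zero, since the orbit of $\mathbf v$ under any open subgroup of $G(F\otimes\Q_\ell)$ spans $V$. Define the avatar $\wh\chi$ of $\chi$ by $\wh\chi(a)\,a_\ell\mathbf v=\chi(a)\mathbf v$. It is a continuous character of $T(F)\backslash\wh T$. The group $T_c$ acts on $\wh\varphi^\varepsilon$ by $\wh\chi^{-1}$, and $\wh\chi(a)\wh\varphi^\varepsilon(ad^n)=\chi(a)\varphi^\varepsilon(ad^n)$.

Choose $c_\varepsilon\in\Qbar^\times$ such that $c_\varepsilon\wh\varphi^\varepsilon$ has $\lambda$-adic supremum norm one, and put
\[
\Omega_\varepsilon=(c_\varepsilon^2C_0)^{-1}.
\]
Let $\phi\in\cM$ be the reduction of $c_\varepsilon\wh\varphi^\varepsilon$; the sign $\varepsilon$ will be clear from the context. From now on $\chi$ also denotes the reduction of $\wh\chi$, and $\FF$ contains the values of $\phi$ and $\chi$. For almost all split $v$, the function $\phi$ is fixed by $\GL_2(\cO_v)$ and satisfies $T_v\phi=a_v(\pi)\phi$.

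For $\nu$ of sign $\varepsilon$ and large level $n$, put
\[
P(\nu)=\sum_{a\in\cG/\Gamma_n}\nu(a)\,\phi[n](a)\in\FF(\nu).
\]
Proposition \ref{P:Wald} shows that $L(\frac12,\pi_K\otimes\chi\nu)/\Omega_\varepsilon$ is algebraic and $\lambda$-integral. The characters $\nu$ and $\nu^Q$ have the same sign, and we obtain
\begin{equation}\label{E:PL}
P(\nu)^2=p^n\nu(\sigma_0)\cL(\nu),\qquad P(\nu)^Q=P(\nu^Q),\qquad \cL(\nu)^Q=\cL(\nu^Q).
\end{equation}

\begin{lm}\label{L:trace}
Let $\nu$ have sign $\varepsilon$ and sufficiently large level $n$. Let $z\equiv z(\nu)\pmod{p^s}$ and put $\phi_z=\Pi_{s,z}\phi$. Then $\phi_z$ is a non-zero element of $\cM_z$ supported on $X_n$, and
\[
\tr\big(\nu(\sigma)^{-1}P(\nu)\big)=p^s\sum_{\tau\in\Delta}\phi_z[n](\tau\sigma)\qquad(\sigma\in\Gamma).
\]
\end{lm}

\begin{proof}
The non-zero function $\phi$ is the sum of the $\phi_z$ over $z\in(\Z/p^s\Z)^\times$. These are permuted transitively by $\diag(\Zp^\times,1)$, so none of them is zero. The support is given by \eqref{E:supp}. By \eqref{E:tr}, the trace retains only the terms $a=\tau\sigma e(p^ny)$ with $\tau\in\Delta$ and $y\in p^{-s}\Zp/\Zp$. The formula now follows from \eqref{E:shift}.
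\end{proof}

\section{The distribution of Gross points along several arcs}\label{S:dist}

\subsection{Statement}
Let $\cN$ be an infinite set of positive integers of the same parity. For $a\in\wh T$, the component $a\wh G^1d^n$ does not depend on $n\in\cN$.

\begin{defn}
An \emph{arc} is a sequence $(\sigma_n,b_n)_{n\in\cN}$ in $\cG\times\Zp$ which converges to a limit $(\sigma,b)$ with $b\ne0$. Two arcs $(\sigma_n,b_n)$ and $(\sigma'_n,b'_n)$ are \emph{linked} if there is $h\in\cA$ such that, for large $n$,
\[
b_n'-b_n=O(p^n)\qquad\text{and}\qquad\sigma_n'=\sigma_n\,h\,e(O(p^n)).
\]
They are \emph{separated} if they are linked along no infinite subset of $\cN$.
\end{defn}

An arc stands for the parametrized families of Gross points $t\mapsto\sigma_ne(b_nt)d^n$. Being linked is an equivalence relation. Given finitely many arcs, we can shrink $\cN$ so that any two of them are linked or separated. For fixed $\tau\in\Delta$ and $\gamma\in\Gamma$, both relations are preserved when every arc $(\sigma_n,b_n)$ is replaced by $(\sigma_n\tau\gamma^{b_n},b_n)$. Since $\cA\cap\Delta=1$, the arcs $(\tau\sigma_n,b_n)$ with $\tau\in\Delta$ are pairwise separated.

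\begin{prop}\label{P:arcs}
For $1\le i\le r$, let $B_i$ be one of the algebras of \S\ref{S:forms}, let $\phi_i$ belong to the corresponding space $\cM$, and let $(\sigma_{i,n},b_{i,n})$ be an arc with limit $(\sigma_i,b_i)$. Choose any $a_i\in\wh T$ above $\sigma_i$, and write $\sigma_{i,n}=\sigma_ie(t_{i,n})$ for large $n$. Whenever $i\ne j$ and $B_i=B_j$, assume that $b_i+b_j\ne0$ and that the two arcs are separated. Suppose that
\[
\sum_{i=1}^r\phi_i\big(a_i\,e(t_{i,n}+b_{i,n}t)\,d^n\big)=0
\]
for all $t$ in an open subgroup $I\subset p^c\Zp$ and all large $n\in\cN$. Then each $\phi_i$ is constant on the component of $a_id^n$.
\end{prop}

We use the following case of Ratner's orbit closure theorem \cite{Rat}. It is the case used in \cite[\S2]{CV}, and a direct proof is given in \cite{Shah1}.

\begin{thm}[Ratner]\label{T:Ratner}
Let $\Lambda_1,\dots,\Lambda_r$ be cocompact lattices in $\SL_2(\Qp)$. Suppose that $\Lambda_i$ is not commensurable with $u(y)\Lambda_ju(y)^{-1}$ for any $i\ne j$ and any $y\in\Qp$. Then the points $(\Lambda_iu(y))_i$, $y\in\Qp$, are dense in $\prod_i\Lambda_i\backslash\SL_2(\Qp)$.
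\end{thm}

We also need a standard estimate for the small values of an analytic function.

\begin{lm}\label{L:good}
Let $g:p^c\Zp\to\Qp$ be a non-zero $\overline{\Q}_p$-linear combination of at most nine functions $\exp(\beta t)$ with $|\beta|\le1$. For every ball $I'\subset p^c\Zp$ and every $\rho>0$,
\[
\vol\{t\in I':|g(t)|\le\rho\sup\nolimits_{I'}|g|\}\le9\rho^{1/8}\vol(I').
\]
\end{lm}

\begin{proof}
The derivatives $g_m=g^{(m)}(0)$ satisfy a monic linear recurrence of order nine with integral coefficients. Hence $|g_m|\le M:=\max_{i\le8}|g_i|$ for all $m$. On the disc $|t|\le|p|^c$, every term of degree $m\ge9$ of the Taylor series has norm at most $M|p|^{9(c-1)}$. Some term of degree at most $8$ has norm at least $M|p|^{8c}$, which is larger because $c\ge10$. By Weierstrass preparation, $|g|$ is the absolute value of a polynomial of degree at most $8$.

Suppose that the set in question has relative measure $\theta>0$ in $I'$. Then it contains nine points whose mutual distances are at least $\theta/9$ times the radius of $I'$. Lagrange interpolation at these points gives $1\le\rho(9/\theta)^8$.
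\end{proof}

\subsection{Proof of Proposition \ref{P:arcs}}
We follow the linearization method of \cite{DM}, which was applied to expanding translates of real curves in \cite{Shah2}. Write $G_\p=\PGL_2(\Qp)$, and let $G_\p^+$ be the image of $\SL_2(\Qp)$. It is an open normal subgroup.

\medskip
\emph{Step 1: an invariant measure.}
Write $a_i=a_i^{\p}a_{i,\p}$. Choose a compact open subgroup $U_i$ of the prime-to-$\p$ part of $\wh G_i$ which fixes $\phi_i$. Let $\Lambda_i$ be the group of elements of $G_i(F)$ whose prime-to-$\p$ part lies in $a_i^\p U_i(a_i^\p)^{-1}$. It is a cocompact lattice in $G_\p$. Put
\[
w_i=\diag(b_i,1),\qquad g_{i,n}(t)=a_{i,\p}\,e(t_{i,n}+b_{i,n}t)\,d^nw_i,\qquad \mathcal X=\prod_i\Lambda_i\backslash G_\p .
\]
Let $\mu_n$ be the image on $\mathcal X$ of the Haar probability measure of $I$ under $t\mapsto(\Lambda_ig_{i,n}(t))_i$. After shrinking $\cN$, the $\mu_n$ converge weakly to a probability measure $\mu$.

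Fix $y\in\Qp$. For large $n$ we have $p^ny\in I$ and
\[
g_{i,n}(t+p^ny)=g_{i,n}(t)\cdot w_i^{-1}d^{-n}e(p^nb_{i,n}y)d^nw_i .
\]
The last factor is independent of $t$ and tends to $u(y)$ by \eqref{E:lim}. Hence $\mu$ is invariant under the diagonal action of $u(\Qp)$.

The locally constant function $(\Lambda_ig_i)_i\mapsto\sum_i\phi_i(a_i^\p g_iw_i^{-1})$ vanishes on the support of $\mu$. This support lies in the single $(G_\p^+)^r$-orbit
\[
\mathcal X^+=\prod_i\Lambda_i\backslash\Lambda_ia_{i,\p}d^nw_iG_\p^+ .
\]
It suffices to show that the support is all of $\mathcal X^+$. Indeed, varying one coordinate at a time then shows that $\phi_i$ is constant on $a_id^nG_\p^+$, and \eqref{E:SA} completes the proof.

\medskip
\emph{Step 2: the singular set.}
Let $(\Lambda_ig_i)_i\in\mathcal X^+$ be a point whose $u(\Qp)$-orbit is not dense in $\mathcal X^+$. Apply Theorem \ref{T:Ratner} to the stabilizers of its coordinates in $\SL_2(\Qp)$. We find $i\ne j$ and $y\in\Qp$ such that $\delta=g_iu(y)g_j^{-1}$ conjugates the inverse image of $\Lambda_j$ in $\SL_2(\Qp)$ to a group commensurable with that of $\Lambda_i$.

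The inverse image of $\Lambda_i$ is commensurable with the norm one group of an order of $B_i$ over the ring of elements of $F$ integral outside $\p$. Every finite index subgroup of this norm one group is non-abelian, so it spans $B_i$ over $F$. Hence $\delta B_j\delta^{-1}=B_i$. Thus $B_i$ and $B_j$ are isomorphic, so they are equal by our conventions, and $\delta\in G(F)$ by the Skolem--Noether theorem.

Let $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For $R\ge1$ and $\epsilon>0$, put
\[
W(R,\epsilon)=\{g\in G_\p:\ \|\Ad g\|\le R,\ \ \|\Ad(g)E-E\|\le\epsilon\}.
\]
This set is compact and open. As $\epsilon\to0$ it decreases to a compact subset of $u(\Qp)$, and these compact subsets exhaust $u(\Qp)$ as $R\to\infty$. For $i\ne j$ with $B_i=B_j$, and a double coset $\cD\in\Lambda_i\backslash G(F)/\Lambda_j$, define the open set
\[
Y(\cD,R,\epsilon)=\{(\Lambda_kg_k)_k\in\mathcal X:\ g_i^{-1}\cD g_j\cap W(R,\epsilon)\ne\emptyset\}.
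\]
We have shown that the points with non-dense orbit lie in countably many of the sets $\bigcap_\epsilon Y(\cD,R,\epsilon)$. It is therefore enough to prove that
\begin{equation}\label{E:null}
\inf_{\epsilon>0}\mu(Y(\cD,R,\epsilon))=0 .
\end{equation}
For then the support of $\mu$, which is closed and invariant, contains a dense orbit.

Fix $i,j,\cD$ and $R$, and put $h_{\delta,n}(t)=g_{i,n}(t)^{-1}\delta g_{j,n}(t)$. The prime-to-$\p$ parts of the elements of $\cD$ lie in a compact set. Hence $\cD$ meets each compact subset of $G_\p$ in a finite set.

\medskip
\emph{Step 3: if $W\subset G_\p$ is compact and $n$ is large, no $\delta\in\cD$ satisfies $h_{\delta,n}(I)\subset W$.}
Suppose that such an element $\delta_n$ exists for infinitely many $n$. Let $Z_n$ be a matrix with $\|Z_n\|=1$ which represents $e(-t_{i,n})a_{i,\p}^{-1}\delta_na_{j,\p}e(t_{j,n})$, and put
\[
Z_n(t)=e(-b_{i,n}t)\,Z_n\,e(b_{j,n}t).
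\]
The matrices $d^{-n}Z_n(t)d^n$ have bounded determinant and bounded image in $G_\p$, so they are bounded. Thus the upper right entry of $Z_n(t)$ is $O(p^n)$.

Pass to a subsequence along which $Z_n\to Z\ne0$, and let $\mathbf e={}^t(0,1)$. Then
\[
Z\,e(b_jt)\,\mathbf e\in\Qp\cdot e(b_it)\,\mathbf e\qquad(t\in I).
\]
The lines $\Qp\,e(t)\mathbf e$ are distinct for distinct $t$. So $Z$ cannot have rank one, and is therefore invertible. Differentiating in $t$, we see that the trace zero matrices $b_jZ\xi Z^{-1}$ and $b_i\xi$ define vector fields on $\mathbf P^1$ which agree at infinitely many points. These matrices are therefore equal. Taking determinants gives $b_i=\pm b_j$. By hypothesis the sign is $+$, and so $Z\in K_\p^\times$.

It follows that $\delta_n$ converges in $G_\p$ to an element of $T(F_\p)$. By the last remark of Step 2, $\delta_n$ is eventually equal to a fixed $\delta$, which lies in $T(F)$. Now $Z_n(t)=x+y\xi$ has matrix norm one and $y=O(p^n)$. Its class in $T(F_\p)$ is therefore $e(O(p^n))$. Using $t=0$ and one other value of $t$, we get
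\[
b_{j,n}-b_{i,n}=O(p^n),\qquad (a_i^{-1}\delta a_j)_\p\,e(t_{j,n}-t_{i,n})=e(O(p^n)).
\]
Hence $\sigma_{j,n}=\sigma_{i,n}\,h\,e(O(p^n))$, where $h$ is the $\cA$-component of $a_i^{-1}\delta a_j$. This contradicts the assumption that the arcs are separated.

\medskip
\emph{Step 4: proof of \eqref{E:null}.}
Fix $M>1$, and put
\[
I_{\delta,n}=\{t\in I:\ h_{\delta,n}(t)\in W(MR,M\epsilon)\}.
\]
We claim that if $\epsilon$ is small enough, then for every $n$ the sets $I_{\delta,n}$, $\delta\in\cD$, are pairwise disjoint. Suppose that $t\in I_{\delta,n}\cap I_{\delta',n}$. Then $\delta^{-1}\delta'$ is conjugate in $G_\p$ to an element of $W(MR,M\epsilon)^{-1}W(MR,M\epsilon)$. So the number
\[
\mathrm{Trd}(\delta^{-1}\delta')^2/\mathrm{Nrd}(\delta^{-1}\delta')\in F
\]
tends to $4$ at $\p$, uniformly, as $\epsilon\to0$. It lies in $[0,4]$ at each real place, because $B$ is definite. Away from $\p$ and $\infty$, it lies in a compact set of adeles depending only on $\cD$. It therefore belongs to a fixed finite set, and equals $4$ when $\epsilon$ is small. As $B$ is a division algebra, this forces $\delta=\delta'$. Fix such an $\epsilon$.

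Put
\[
f_\delta(t)=\max\big(R^{-1}\|\Ad h_{\delta,n}(t)\|,\ \epsilon^{-1}\|\Ad(h_{\delta,n}(t))E-E\|\big),
\]
so that $I_{\delta,n}=\{f_\delta\le M\}$. The matrix entries that occur here are linear combinations of the nine functions $\exp(2(kb_{i,n}+k'b_{j,n})\xi t)$ with $k,k'\in\{0,\pm1\}$, where $\xi$ is viewed in $\overline{\Q}_p$. So Lemma \ref{L:good} applies to them.

By Step 3, for large $n$ every $I_{\delta,n}$ is a proper open subset of $I$. Let $I'$ be a maximal ball in it, and let $I''\subset I$ be the next larger ball. Then $\sup_{I''}f_\delta>M$. Applying Lemma \ref{L:good} on $I''$ to an entry which realizes this supremum, we get
\[
\vol\{t\in I':f_\delta(t)\le1\}\le9pM^{-1/8}\vol(I').
\]
As $I'$ and $\delta$ vary, the balls $I'$ are pairwise disjoint. Summing over them gives $\mu_n(Y(\cD,R,\epsilon))\le9pM^{-1/8}$ for large $n$. The set $Y(\cD,R,\epsilon)$ is open, so the same bound holds for $\mu$. Since $M$ is arbitrary, \eqref{E:null} follows. \qed

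\section{Algebraic relations modulo $\ell$}\label{S:rel}

\subsection{Ore's lemma}
We need the lemma with control of the coefficients.

\begin{lm}\label{L:Ore}
Let $x\in\kk$ be a root of a non-zero polynomial $H$ of degree $m$. Then $\sum_{j=0}^mE_jx^{Q^j}=0$ for some $E_0,\dots,E_m$ which are not all zero. Each $E_j$ can be obtained by evaluating, at the coefficients of $H$, one of finitely many integral polynomials which depend only on $m$ and $Q$.
\end{lm}

\begin{proof}
Let $H_m$ be the leading coefficient of $H$. For $0\le j\le m$, the remainder of $H_m^{Q^m}X^{Q^j}$ on division by $H$ has degree less than $m$. Its coefficients are universal integral polynomials in those of $H$. These $m+1$ remainders are linearly dependent. By Cramer's rule, there is a non-trivial relation among them whose coefficients are $0$, $1$ or, up to sign, minors of their coefficient matrix. Evaluate it at $x$.
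\end{proof}

\subsection{Proof of Theorem \ref{T:C}(1)}
Suppose that the assertion fails for infinitely many $\nu$. We index such characters by their levels $n\in\cN$, and shrink $\cN$ freely. We may assume that the parity of $n$ and the sign $\varepsilon$ of $\nu$ are constant, and that $z(\nu)\to z$. Let $B_i,\phi_i,P_i$ be attached to $(\pi_i,\chi_i,\varepsilon)$ by \S\ref{S:value}. Choose $\FF$ to contain $\sqrt p$, the $D$-th roots of unity and the values of all $\phi_i$ and $\chi_i$.

\medskip
\emph{Step 1: a linear relation.}
By \eqref{E:PL}, $\sqrt{\cL_i(\nu)}$ is the product of $P_i(\nu)$ and an element of $\FF^\times\mu_{p^\infty}$. Apply Lemma \ref{L:Ore} to $x=\sum A_i\sqrt{\cL_i(\nu)}$. Since $x\mapsto x^Q$ is additive, we obtain
\[
\sum_{i=0}^r\sum_{j=0}^DA_{ij}\,P_i(\nu^{Q^j})=0 .
\]
Here the $A_{ij}$ are not all zero, and each is a sum of a bounded number of elements of $\FF^\times\mu_{p^\infty}$. In each $A_{ij}$, collect the terms according to cosets of $\mu_{p^s}$. The relation becomes
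\begin{equation}\label{E:rel1}
\sum_{k=1}^mc_k\,\zeta_k\,P_{i(k)}\big(\nu^{Q^{j(k)}}\big)=0\qquad(c_k\in\FF^\times,\ \zeta_k\in\mu_{p^\infty}),
\end{equation}
where $m\ge1$ is bounded and
\begin{equation}\label{E:distinct}
\text{the triples }\big(i(k),\,j(k),\,\zeta_k\mu_{p^s}\big)\text{ are pairwise distinct.}
\end{equation}
Dividing by $\zeta_1$, we may assume that $\zeta_1=1$. The normalized trace to $\FF(\nu)$ removes the terms with $\zeta_k\notin\nu(\Gamma)$ and keeps the others. So we may assume that $\zeta_k=\nu(\sigma_{k,n})^{-1}$ with $\sigma_{k,n}\in\Gamma$ and $\sigma_{1,n}=1$. We may also assume that $m,c_k,i(k),j(k)$ are independent of $n$ and that each $\sigma_{k,n}$ converges.

Put $b_k=Q^{-j(k)}$, and note that $z(\nu^{Q^j})\equiv z\pmod{p^s}$. Multiply \eqref{E:rel1} by $\nu(\gamma)^{-1}$ and apply Lemma \ref{L:trace}. For large $n$, this gives
\begin{equation}\label{E:rel2}
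\sum_{k=1}^m\sum_{\tau\in\Delta}c_k\,\phi_{i(k),z}[n]\big(\tau\sigma_{k,n}^{b_k}\cdot\tau_0\gamma^{b_k}\big)=0\qquad(\tau_0\in\Delta,\ \gamma\in\Gamma).
\end{equation}
The factor $\tau_0$ merely permutes the terms.

\medskip
\emph{Step 2: separating the arcs.}
Attach to $(k,\tau)$ the arc $(\tau\sigma_{k,n}^{b_k},b_k)$. We may assume that any two of these arcs are linked or separated. Put two indices $(k,\tau)$ in the same class if their algebras $B_{i(k)}$ coincide and their arcs are linked.

Consider one class, with a representative arc $(\sigma_n,b)$. Each of its members has $b_k=b$ and
\[
\tau\sigma_{k,n}^{b}=\sigma_n\,h_{k,\tau}\,e(p^ny_{k,\tau,n}),
\]
where $h_{k,\tau}\in\cA$ and $y_{k,\tau,n}$ is bounded. We may assume that $y_{k,\tau,n}$ is congruent modulo $\Zp$ to a constant $y_{k,\tau}$. By \eqref{E:shift}, the class contributes $\sum_i\Phi_i[n](\sigma_n\tau_0\gamma^b)$ to \eqref{E:rel2}, where
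\begin{equation}\label{E:Phi}
\Phi_i=\sum_{\substack{(k,\tau)\text{ in the class}\\ i(k)=i}}c_k\,\chi_i(h_{k,\tau})\,\varrho\big(h_{k,\tau}u(y_{k,\tau})\big)\phi_{i,z}\in\cM_z .
\end{equation}

Fix $\tau_0$ and $\gamma$. For each class, choose $a\in\wh T$ above the limit of $\sigma_n\tau_0\gamma^b$. Replace $\gamma$ by $\gamma e(t)$ in \eqref{E:rel2}, where $t$ runs over an open subgroup on which all $\chi_i\circ e$ are trivial. We obtain a relation as in Proposition \ref{P:arcs}, with one function $\sum_i\chi_i(a)\Phi_i$ for each class. Its hypotheses hold: the $b_k$ are positive rational numbers, and distinct classes with the same algebra are separated. By that proposition and Lemma \ref{L:Ihara}(1),
\begin{equation}\label{E:rel3}
\sum_i\chi_i(a)\Phi_i=0\quad\text{on }a\wh G^1d^n .
\end{equation}
As $b$ is a unit, $\tau_0\gamma^b$ runs over all of $\cG$. So, for each class, \eqref{E:rel3} holds for every $a\in\wh T$.

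\medskip
\emph{Step 3: separating the forms.}
Consider functions $\Psi$ on the set of pairs $(a,g)$ with $a\in\wh T$ and $g\in a\wh G^1d^n$. Let $v\neq\p$ be split, let $w\mid v$, and let $\varpi_w\in K_w^\times$ be the image of $\varpi_v$. Write $T_v=\sum_x\varrho(x)$ with matrices $x$ of determinant $\varpi_v$, and define
\[
(\mathbf T_w\Psi)(a,g)=\sum_x\Psi(a\varpi_w,gx).
\]
For almost all $w$, the function $\Psi_i(a,g)=\chi_i(a)\Phi_i(g)$ satisfies $\mathbf T_w\Psi_i=a_v(\pi_i)\chi_i(w)\Psi_i$. By hypothesis, any two of these systems of eigenvalues differ at infinitely many $w$. Since $\sum\Psi_i=0$ by \eqref{E:rel3}, each $\Psi_i$ is zero. By \eqref{E:half}, $\Phi_i$ vanishes on $X_n$. It is supported on $X_n$ by Lemma \ref{L:trace}. Hence $\Phi_i=0$.

\medskip
\emph{Step 4: the contradiction.}
Take the class of $(k,\tau)=(1,1)$, represented by the arc $(1,b_1)$, and take $i=i(1)$. Then \eqref{E:Phi} expresses $\Phi_i$ as an $\FF_\infty$-linear combination of the translates $\varrho(h)\phi_{i,z}$. The coefficient of $h=1$ is
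\[
\sum c_k\,\psi(zy_{k,\tau}),
\]
where the sum is over the members of the class with $i(k)=i$ and $h_{k,\tau}=1$. It contains the term $(1,1)$. Every term has $j(k)=j(1)$, and also $\tau=1$, because $\tau\sigma_{k,n}^{b_1}=e(p^ny_{k,\tau,n})\in\Gamma$. By \eqref{E:distinct}, the corresponding $y_{k,1}$ are distinct modulo $p^{-s}\Zp$. So the coefficient is non-zero by \S\ref{SS:trace}. Since $\phi_{i,z}\ne0$, Lemma \ref{L:Ihara}(2) gives $\Phi_i\ne0$. This contradicts Step 3. \qed

\subsection{Proof of Theorem \ref{T:A}}
Algebraicity and integrality were shown in \S\ref{SS:normal}. If $\cL(\nu)\in\cR_D$, then $\sqrt{\cL(\nu)}\in\cR_{2D}$. By Theorem \ref{T:C}(1) with $r=0$, this happens for only finitely many $\nu$. \qed

\medskip
In particular, $\cL(\nu)$ and $P(\nu)$ are non-zero for almost all $\nu$.

\section{Congruences between central values}\label{S:cong}

\subsection{Proof of Theorem \ref{T:B}}
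Suppose that there are pairs $(\nu,\nu')$, with levels $n,n'\to\infty$, which satisfy the hypothesis but not the conclusion. By symmetry we may assume that $n\ge n'$. Index the pairs by $n\in\cN$, and write $\nu'=\nu^{b_n}$ with $b_n\in\Zp$ of valuation $n-n'$. After shrinking $\cN$, the parity of $n$ and the signs of $\nu$ and $\nu'$ are constant, and
\[
b_n\to b,\qquad z(\nu)\to z,\qquad z(\nu')\to z' .
\]
Inverting both $\chi'$ and $\nu'$ does not change the complex $L$-value. By Theorem \ref{T:A}, it multiplies the normalized value by a constant in $\kk^\times$. So we may assume that $b\ne-1$.

Let $B,\phi,P$ and $B',\phi',P'$ be attached to the two pairs, and let $\FF$ contain $\sqrt C$ and $\sqrt p$. Taking square roots and using \eqref{E:PL}, we get $P(\nu)=c_1\zeta P'(\nu')$ with $c_1\in\FF^\times$ and $\zeta\in\mu_{p^\infty}$. Both $P(\nu)$ and $P'(\nu')$ are non-zero elements of $\FF(\nu)$. Hence $\zeta=\nu(\sigma_n)$ for some $\sigma_n\in\Gamma$. We may assume that $c_1$ is constant and that $\sigma_n\to\sigma$. By Lemma \ref{L:trace},
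\begin{equation}\label{E:B1}
p^s\sum_{\tau\in\Delta}\phi_z[n](\tau\sigma_n\gamma)=c_1\tr\big(\nu(\gamma)^{-1}P'(\nu')\big)\qquad(\gamma\in\Gamma).
\end{equation}

Suppose that $n-n'\ge2$ for infinitely many $n$. For these $n$, $P'(\nu')$ lies in the $\FF$-span of $\nu(\Gamma^{p^2})$. So the right side of \eqref{E:B1} vanishes when $\gamma\notin\Gamma^{p^2}$ and $n$ is large. Apply Proposition \ref{P:arcs} to the arcs $(\tau\sigma_n\gamma,1)$, $\tau\in\Delta$. With Lemma \ref{L:Ihara}(1), it shows that $\phi_z$ vanishes on $a\wh G^1d^n$ for every $a$ above such a point $\tau\sigma\gamma$. The set $\Gamma\smallsetminus\Gamma^{p^2}$ meets every coset of $\Gamma^2$, and squares lie in $\wh G^1$. Hence $\phi_z$ vanishes on $X_n$, contrary to Lemma \ref{L:trace}.

We may therefore assume that $n-n'$ is constant, so that $b\ne0$. Replace $\gamma$ by $\gamma^{b_n}$ in \eqref{E:B1} and apply Lemma \ref{L:trace} to the right side:
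\begin{equation}\label{E:B2}
\sum_{\tau\in\Delta}\phi_z[n](\tau\sigma_n\gamma^{b_n})=c_1\sum_{\tau\in\Delta}\big(\varrho(d^{n'-n})\phi'_{z'}\big)[n](\tau\gamma)\qquad(\gamma\in\Gamma).
\end{equation}
Suppose that $B\ne B'$, or that each arc $(\tau\sigma_n,b_n)$ is separated from each constant arc $(\tau',1)$. Then Proposition \ref{P:arcs} applies to \eqref{E:B2} near every $\gamma$. It shows that $\phi'_{z'}$ vanishes on $X_{n'}$, again contrary to Lemma \ref{L:trace}. Hence $B=B'$ and, after shrinking $\cN$,
\[
b_n=1+p^nx_n,\qquad\sigma_n\in\Delta\,h\,e(p^ny_n),
\]
where $h\in\cA$, $x_n\to x$ and $y_n\to y$. In particular $n=n'$ and $z=z'$.

For large $n$ we have $\gamma^{b_n}=\gamma\,e(p^nx_n\log\gamma)$. Thus $(\nu/\nu')(\gamma)=\psi(zx\log\gamma)$, and the character
\[
\kappa=\chi\nu/(\chi'\nu'):\wh T\to\FF_\infty^\times
\]
is independent of $n$. Put $\Phi=c_1^{-1}\chi(h)\varrho(hu(y))\phi_z$. By \eqref{E:shift}, the relation \eqref{E:B2} becomes
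\[
\sum_{\tau\in\Delta}\Big\{\big(\varrho(u(x\log\gamma))\Phi\big)[n](\tau\gamma)-\phi'_z[n](\tau\gamma)\Big\}=0 .
\]
The form $\varrho(u(x\log\gamma))\Phi=\psi(zx\log\gamma)*\Phi$ is a locally constant function of $\gamma$. So we may apply Proposition \ref{P:arcs} near each $\gamma$, with the arcs $(\tau\gamma,1)$, $\tau\in\Delta$. Together with Lemma \ref{L:Ihara}(1), this gives
\begin{equation}\label{E:B3}
\phi'_z=\kappa(a)*\Phi\quad\text{on }a\wh G^1d^n\qquad(a\in\wh T).
\end{equation}

Choose $a$ such that $\phi_z'$ is non-zero on $a\wh G^1d^n$. For $t\in\wh T$, the elements $a$ and $at^2$ give the same component. Hence \eqref{E:B3} shows that $\kappa^2=1$. Next let $v$ be split and $w\mid v$. The values of $T_v\phi_z'$ on $a\wh G^1d^n$ involve only the values of $\phi_z'$ on $a\varpi_w\wh G^1d^n$. For almost all such $v$, \eqref{E:B3} therefore gives
\[
a_v(\pi')\phi'_z=\kappa(a\varpi_w)\,a_v(\pi)\,\Phi=\kappa(w)\,a_v(\pi)\,\phi'_z\quad\text{on }a\wh G^1d^n .
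\]
Thus $a_v(\pi')=\kappa(w)a_v(\pi)$, which says that $(\pi,\chi\nu)$ and $(\pi',\chi'\nu')$ are congruent. The conclusion of the theorem then holds for large $n\in\cN$, contrary to our assumption. \qed

\subsection{Proof of the Corollary}
Theorem \ref{T:B} gives $\nu^2=\nu'^{\pm2}$, and hence $\nu'=\nu^{\pm1}$ because $p$ is odd. Suppose that two complex values of large conductor are equal. By Theorem \ref{T:A}, the ratio $\Omega_{\sgn(\nu')}/\Omega_{\sgn(\nu)}$ is then an algebraic $\lambda$-adic unit. Its reduction $C$ has at most three possible values, and $\cL(\nu)=C\cL(\nu')$. So Theorem \ref{T:B} applies again.

Finally, $\cL(\nu)\in\FF(\nu)$ by \eqref{E:PL}. If the $Q^j$-th power map fixes $\cL(\nu)$, then $\nu^{Q^j}=\nu^{\pm1}$. The sign is $+$ because $Q\equiv1\pmod p$. So this map is the identity on $\FF(\nu)$. \qed

\subsection{Proof of Theorem \ref{T:C}(2)}
There are only countably many polynomials $H$, so we may fix one. Let $\FF$ contain its coefficients and be large enough for all the pairs. Let $\nu$ have large order $p^m$. Theorem \ref{T:A}, applied to a non-zero coefficient of $H$ in $\kk[Z,X_0]$, shows that
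\[
H(\nu(\gamma_0),\cL_0(\nu),X_1,\dots,X_r)
\]
is a non-zero polynomial. Let $\mathcal E_\nu\subset(\Zp^\times)^r$ be the set of $(\alpha_i)$ for which it vanishes at $X_i=\cL_i(\nu^{\alpha_i})$.

By Theorem \ref{T:B}, the value $\cL_i(\nu^\alpha)$ leaves at most two possibilities for $\nu^{2\alpha}$. So the fibres of $\alpha\mapsto\cL_i(\nu^\alpha)$ on $(\Z/p^m\Z)^\times$ have at most four elements. Induction on the number of variables now bounds the measure of $\mathcal E_\nu$ by
\[
4r\deg(H)/\#(\Z/p^m\Z)^\times .
\]
By \eqref{E:PL} we have $\mathcal E_{\nu^Q}=\mathcal E_\nu$. The map $\nu\mapsto\nu^Q$ has at most $p^s$ orbits on the characters of order $p^m$. Hence the union of the $\mathcal E_\nu$ over these characters has measure at most a constant times $p^{-m}$. By the Borel--Cantelli lemma, the points which lie in infinitely many $\mathcal E_\nu$ form a set of measure zero. \qed

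\begin{thebibliography}{CKMR80}

\bibitem[AR09]{AR}
B.~Angl\`es and G.~Ranieri, \emph{On the linear independence of $p$-adic $L$-functions modulo $p$}, arXiv:0903.4350.

\bibitem[BBMM25]{BBMM}
V.~Blomer, A.~Burungale, P.~Michel and J.-H.~Min, \emph{Generation of Hecke fields by squares of cyclotomic twists of modular $L$-values}, arXiv:2503.15040.

\bibitem[BHKO24]{BHKO}
A.~Burungale, W.~He, S.~Kobayashi and K.~Ota, \emph{Hecke $L$-values, definite Shimura sets and mod $\ell$ non-vanishing}, arXiv:2408.13932.

\bibitem[BHTY25]{BHTY}
A.~Burungale, W.~He, Y.~Tian and X.~Ye, \emph{Mod $\ell$ non-vanishing of self-dual Hecke $L$-values over CM fields and applications}, arXiv:2508.19706.

\bibitem[CH18]{CH}
M.~Chida and M.-L.~Hsieh, \emph{Special values of anticyclotomic $L$-functions for modular forms}, J. Reine Angew. Math. \textbf{741} (2018), 87--131; arXiv:1204.2427.

\bibitem[CKMR80]{CKMR}
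G.~Christol, T.~Kamae, M.~Mend\`es France and G.~Rauzy, \emph{Suites alg\'ebriques, automates et substitutions}, Bull. Soc. Math. France \textbf{108} (1980), 401--419.

\bibitem[CV05]{CV}
C.~Cornut and V.~Vatsal, \emph{CM points and quaternion algebras}, Doc. Math. \textbf{10} (2005), 263--309.

\bibitem[DM93]{DM}
S.~G.~Dani and G.~A.~Margulis, \emph{Limit distributions of orbits of unipotent flows and values of quadratic forms}, I.~M.~Gelfand Seminar, Adv. Soviet Math. \textbf{16}, Amer. Math. Soc., 1993, 91--137.

\bibitem[Hun17]{Hung}
P.-C.~Hung, \emph{On the non-vanishing mod $\ell$ of central $L$-values with anticyclotomic twists for Hilbert modular forms}, J. Number Theory \textbf{173} (2017), 170--209.

\bibitem[JL70]{JL}
H.~Jacquet and R.~P.~Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. \textbf{114}, Springer, 1970.

\bibitem[LR97]{LR}
W.~Luo and D.~Ramakrishnan, \emph{Determination of modular forms by twists of critical $L$-values}, Invent. Math. \textbf{130} (1997), 371--398.

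\bibitem[Rat95]{Rat}
M.~Ratner, \emph{Raghunathan's conjectures for Cartesian products of real and $p$-adic Lie groups}, Duke Math. J. \textbf{77} (1995), 275--382.

\bibitem[Sai93]{Sai}
H.~Saito, \emph{On Tunnell's formula for characters of $\GL(2)$}, Compositio Math. \textbf{85} (1993), 99--108.

\bibitem[Sha09a]{Shah1}
N.~A.~Shah, \emph{Unipotent flows on products of $\SL(2,K)/\Gamma$'s}, S\'emin. Congr. \textbf{20} (2009), 71--106; arXiv:0708.4151.

\bibitem[Sha09b]{Shah2}
N.~A.~Shah, \emph{Limiting distributions of curves under geodesic flow on hyperbolic manifolds}, Duke Math. J. \textbf{148} (2009), 251--279.

\bibitem[Sin87]{Sin}
W.~Sinnott, \emph{On a theorem of L.~Washington}, Ast\'erisque \textbf{147--148} (1987), 209--224.

\bibitem[Sun10]{Sun}
H.-S.~Sun, \emph{Borel's conjecture and the transcendence of the Iwasawa power series}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1955--1963.

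\bibitem[Tun83]{Tun}
J.~Tunnell, \emph{Local $\epsilon$-factors and characters of $\GL(2)$}, Amer. J. Math. \textbf{105} (1983), 1277--1307.

\bibitem[Vat03]{Vat}
V.~Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math. J. \textbf{116} (2003), 219--261.

\bibitem[Wal85]{Wal}
J.-L.~Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985), 173--242.

\bibitem[YZZ13]{YZZ}
X.~Yuan, S.-W.~Zhang and W.~Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Stud. \textbf{184}, Princeton Univ. Press, 2013.

\end{thebibliography}
\end{document}
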